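\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}_{\theta,\vp}}
\newcommand{\HJ}{\mathcal{H}_{\theta,\vp}}
\newcommand{\Hh}{\widehat{\mathcal{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dx}{\,dx}

\title[Removable sets under Musielak--Orlicz growth]{A characterization of removable sets for elliptic equations with Musielak--Orlicz growth}
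\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35J70, 35B60}
\keywords{Removable sets, intrinsic Hausdorff measures, double phase, measure data}

\begin{document}

\begin{abstract}
Chlebicka and Karppinen proved that null sets of an intrinsic Hausdorff measure are removable for $C^{0,\theta}$ solutions of elliptic equations with Musielak--Orlicz growth. We prove the converse for every $\theta\in(0,1]$: no other closed set is removable for all equations of the given growth. For the model operators and $\theta<1$ the characterization holds for each equation separately. We also prove the sufficiency with no continuity or balance condition in the space variable, no doubling and no monotonicity, and for any modulus of continuity. In the double phase case with a $C^{0,\alpha}$ weight, the characterization is valid exactly in the range $(1-\theta)(q-p)\le\alpha$.
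\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Objectives}
This paper is about the singular sets of continuous solutions to
\begin{equation}\label{eq}
-\diver A(x,Du)=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\rn$, $n\ge2$, is a bounded open set and the growth of $A$ is governed by a function $\vp(x,t)$. Weighted, variable exponent, Orlicz and double phase equations are of this type; see \cite{HH} for the underlying spaces. Let $\theta\in(0,1]$. We call a relatively closed set $E\subset\Omega$ \emph{$\theta$-removable for $A$} if, for every open $U\subset\Omega$, each $u\in C^{0,\theta}_{\rm loc}(U)$ solving \eqref{eq} in $U\setminus E$ solves it in $U$. Our aim is to identify these sets.

\emph{Removability.} For the Laplacian and $\theta<1$ they are the sets with $\mathcal H^{n-2+\theta}(E)=0$, by Carleson's theorem \cite{Ca}. For operators of $p$-growth, Kilpel\"ainen and Zhong \cite{KZ} showed that $\mathcal H^{n-p+\theta(p-1)}(E)=0$ is sufficient, and that it is necessary when $\theta$ is below the H\"older exponent of solutions. M\"ak\"al\"ainen \cite{Mak} extended this to metric spaces. Under nonstandard growth, sufficient conditions were found in \cite{Ly} for variable exponents, in \cite{CL} for Orlicz growth and in \cite{CDF} for double phase growth.

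The closest result to ours is that of Chlebicka and Karppinen \cite[Theorem~1]{CK}. In the spirit of \cite{DFM}, they use the Hausdorff measure $\HJ$ generated by the gauge
\begin{equation}\label{J}
\cJ(B_r)=r^{-\theta}\int_{B_r}\vp(x,r^{\theta-1})\dx .
\end{equation}
They prove that its null sets are removable for $\theta$-H\"older solutions in $W^{1,\vp}(\Omega\setminus E)$, provided that $A$ is strictly monotone and $\vp$ satisfies (A0), (A1), (aInc)$_p$ and (aDec)$_q$ with $1<p\le q\le n$. The converse is not proved there.

\subsection*{Main results}
Throughout, $\vp:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$ and convex in $t$, with $\vp(x,0)=0<\vp(x,t)$ for $t>0$. The field $A:\Omega\times\rn\to\rn$ is a Carath\'eodory function such that
\begin{equation}\label{A}
|A(x,z)|\,|z|\le c_1\vp(x,|z|),\qquad A(x,z)\cdot z\ge c_2\vp(x,|z|)
\end{equation}
with $0<c_2\le c_1$. We set $K=c_1/c_2$.

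For the sufficiency we only assume that
\begin{equation}\label{H}
\vp(\cdot,t)\in L^1_{\rm loc}(\Omega)\ \text{ for all }t>0,\qquad
\vp^*(\cdot,\tau)\in L^1_{\rm loc}(\Omega)\ \text{ for some }\tau>0,
\end{equation}
where $\vp^*$ is the Young conjugate. This guarantees that, locally, Lipschitz functions have finite energy and gradients of finite energy are integrable. For a concave modulus of continuity $\omega$, let $\Hh_\omega$ be the Hausdorff measure generated by
\begin{equation}\label{Jhat}
\widehat{\mathcal J}_\omega(B_r)=\frac1{\omega(r)}\int_{B_{2r}}\vp\Big(x,\frac{\omega(r)}r\Big)\dx .
\end{equation}
We integrate over the double ball because nothing is assumed about the dependence of $\vp$ on $x$. Under the hypotheses of \cite{CK}, and with $\omega(r)=Mr^\theta$, a relatively closed set is null for $\Hh_\omega$ exactly when it is null for $\HJ$ (Lemma~\ref{lem:same}).

\begin{theorem}\label{T1}
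Assume \eqref{A} and \eqref{H}. Let $E\subset\Omega$ be relatively closed, and let $u\in C(\Omega)$ be a solution to \eqref{eq} in $\Omega\setminus E$ with
\begin{equation}\label{mod}
|u(x)-u(y)|\le\omega(|x-y|)\qquad\text{for all }x\in E,\ y\in\Omega .
\end{equation}
If $\Hh_{15K\omega}(E)=0$, then $u$ has locally finite energy in $\Omega$ and is a solution in $\Omega$.
\end{theorem}

The factor $15K$ is immaterial when $\vp$ is doubling. Finiteness of the energy near $E$, which is assumed in \cite{CK}, is here part of the conclusion.

For the converse we assume (A0), (aInc)$_p$ and (aDec)$_q$, recalled in Section~\ref{ssec:phi}, together with
\begin{equation}\tag*{(A1)$_\theta$}
\vp(x,t)\le L\,\vp(y,t)\qquad\text{whenever }x,y\in\Omega\text{ and }1\le t\le|x-y|^{\theta-1}.
\end{equation}
For $\theta<1$ this is the condition (A1-$\frac n{1-\theta}$) of H\"ast\"o and Ok \cite{HO}. The hypotheses of \cite{CK} imply it for every $\theta$; see \cite[(2.1)]{CK}.

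We call $A$ \emph{monotone} if $(A(x,z)-A(x,z'))\cdot(z-z')\ge0$, and strictly monotone if the inequality is strict for $z\ne z'$. We call $A$ \emph{$\theta$-regular} if the following two conditions hold. First, $A(x,\cdot)\in C^1(\rn\setminus\{0\})$ and, for some $c_3\ge1$,
\begin{equation}\label{ell}
|D_zA(x,z)|\le c_3\frac{\vp(x,|z|)}{|z|^2},\qquad
D_zA(x,z)\xi\cdot\xi\ge\frac{\vp(x,|z|)}{c_3|z|^2}|\xi|^2 .
\end{equation}
Second, for every $\delta>0$ there is $\ve\in(0,1)$ such that
\begin{equation}\label{cont}
|A(x,z)-A(y,z)|\le\delta\,\frac{\vp(y,|z|)}{|z|}\qquad\text{whenever }\ \ve^{-1}\le|z|\le\ve|x-y|^{\theta-1}.
\end{equation}

\begin{theorem}\label{T2}
Let $\theta\in(0,1]$ and $1<p\le q<\infty$. Let $\vp$ satisfy {\rm(A0)}, {\rm(aInc)}$_p$, {\rm(aDec)}$_q$ and {\rm(A1)}$_\theta$ with a constant $L$. For a relatively closed set $E\subset\Omega$ the following are equivalent:
\begin{itemize}
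\item[(i)] $\HJ(E)=0$;
\item[(ii)] $E$ is $\theta$-removable for every $A$ satisfying \eqref{A};
\item[(iii)] $E$ is $\theta$-removable for every strictly monotone $A$ satisfying \eqref{A}.
\end{itemize}
They are also equivalent to $\theta$-removability for one given monotone $A$ satisfying \eqref{A}, in each of the following cases:
\begin{itemize}
\item[(a)] $\theta<\kappa$, where $\kappa\in(0,1)$ depends only on $n,p,L,K$;
\item[(b)] $\theta<1$ and $A$ is $\theta$-regular.
\end{itemize}
\end{theorem}

Thus the condition of \cite{CK} is necessary for their class of equations, for every $\vp$ and every $\theta$ they consider. For a single operator, restrictions such as (a) or (b) are unavoidable; see Remark~\ref{rem:single}. Finally, the range of $t$ in (A1)$_\theta$ is sharp.

\begin{theorem}\label{T3}
Let $1<p<q<\infty$, $\alpha\in(0,1]$ and $\theta\in(0,1)$. For $0\le a\in C^{0,\alpha}(\Omega)$ put
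\[
\vp(x,t)=t^p+a(x)t^q,\qquad A(x,z)=\big(|z|^{p-2}+a(x)|z|^{q-2}\big)z .
\]
\begin{itemize}
\item[(i)] If $(1-\theta)(q-p)\le\alpha$, then a relatively closed set $E$ is $\theta$-removable for $A$ if and only if $\HJ(E)=0$.
\item[(ii)] If $(1-\theta)(q-p)>\alpha$ and $n-p+\theta(p-1)>0$, then there are a weight $a$ and a compact set $E$ that is $\theta$-removable for $A$ and has $\HJ(E)=\infty$.
\end{itemize}
\end{theorem}

The second condition in (ii) always holds for $p\le n$. When it fails, the empty set is the only $\HJ$-null set. Without (A1)$_\theta$ we obtain sufficient conditions (Theorem~\ref{T1} and the finer Proposition~\ref{prop:suff}), but we do not claim a characterization.

\subsection*{Special cases}

\subsubsection*{$p$-Laplacian}
For $\vp=t^p$ we recover the characterization in \cite{KZ}. Theorem~\ref{T2} adds the endpoint: a set is removable for the Lipschitz solutions of all equations of $p$-growth if and only if $\mathcal H^{n-1}(E)=0$. Theorem~\ref{T1} covers $\vp=w(x)t^p$ as soon as $w$ and $w^{-1/(p-1)}$ are locally integrable.

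\subsubsection*{$p(x)$-Laplacian}
Theorem~\ref{T1} applies to every bounded measurable exponent $p(x)>1$. If $\inf p>1$ and $p$ is log-H\"older continuous, then (A1)$_\theta$ holds. If moreover $|p(x)-p(y)|\log|x-y|\to0$ uniformly as $|x-y|\to0$, the $p(x)$-Laplacian is $\theta$-regular. For every $\theta<1$, its removable sets are then the null sets of the gauge $\int_{B_r}r^{-p(x)+\theta(p(x)-1)}\dx$.

\subsubsection*{Double phase operators}
The results of \cite{CDF,CK} require $a\in C^{0,\alpha}$, $q/p\le1+\alpha/n$ and $q\le n$. Theorem~\ref{T1} allows all $1<p<q$ and all $0\le a\in L^1_{\rm loc}$. The threshold in Theorem~\ref{T3} is known from the regularity theory of minimizers that are a priori H\"older continuous \cite{BCM,HO}.

\subsubsection*{Orlicz operators}
For $\vp=G(t)$, Theorem~\ref{T1} needs neither $\Delta_2$ nor $\nabla_2$. Suppose that $G\in C^2(0,\infty)$ and that $tG''/G'$ lies between two positive constants. Then, for every $\theta<1$, the removable sets for $A(z)=G'(|z|)z/|z|$ are the null sets of the gauge $r^{n-\theta}G(r^{\theta-1})$.

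\subsection*{Methods}
The proofs in \cite{KZ,CDF,CK} go through an obstacle problem and the weak Harnack inequality, which is not available under \eqref{H} alone. We use instead cut-off functions that depend on the solution. They are chosen so that the term of $A(x,Du)\cdot D\eta$ containing the energy has a favourable sign. This property is preserved by taking minima, so the overlaps of a covering play no role. Test functions that are nonlinear in the solution are classical in removability problems; see \cite{Se}.

For the converse we follow \cite{Ca,KZ} in solving the equation with a Frostman measure as datum. Related potential estimates under nonstandard growth are in \cite{CGZ,BK}. Our H\"older bound comes from a continuity method and a blow-up, which use (A1)$_\theta$ only for functions of small H\"older seminorm. For $\theta=1$ we adapt the operator to the set, an idea used for a particular Cantor set, with a different construction, in \cite{DMb}.

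\subsection*{Organization}
Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:haus} treats the intrinsic measures. In Section~\ref{sec:data} we construct H\"older continuous solutions with measure data. The three theorems are proved in Section~\ref{sec:rem}. The proof of Theorem~\ref{T1} does not use Section~\ref{sec:data}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Balls are open, and balls written without centres in one formula are concentric. The letter $c$ stands for positive constants that may vary, and $\approx$ for a two-sided bound with such constants. We write $[u]_\theta$ for the $C^{0,\theta}$ seminorm and put $T(t)=\min\{1,\max\{t,0\}\}$. A modulus of continuity $\omega$ is concave, nondecreasing and positive on $(0,\infty)$, with $\omega(0)=\omega(0+)=0$. Pointwise conditions on $\vp$ and $A$ are stated for every $x$. An exceptional null set is harmless, since the points at which we freeze coefficients can be chosen outside it.

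\subsection{Generalized Orlicz functions}\label{ssec:phi}
For a constant $L\ge1$ we consider the conditions
\begin{itemize}
\item[(A0)] $L^{-1}\le\vp(x,1)\le L$;
\item[(aInc)$_p$] $\vp(x,\lambda t)\le L\lambda^p\vp(x,t)$ for $0<\lambda\le1$ and $t>0$;
\item[(aDec)$_q$] $\vp(x,\lambda t)\le L\lambda^q\vp(x,t)$ for $\lambda\ge1$ and $t>0$.
\end{itemize}
Together they are equivalent to their counterparts in \cite{CK}. If (A1)$_\theta$ holds as well, then for every $N\ge1$
\begin{equation}\label{A1N}
\vp(x,r^{\theta-1})\le c(N)\,\vp(y,r^{\theta-1})\qquad\text{if }|x-y|\le Nr,\ 0<r\le1 .
\end{equation}
To see this, apply (A1)$_\theta$ or (A0) at $t=\max\{1,(Nr)^{\theta-1}\}$ and use (aDec)$_q$.

Although $\vp$ may be discontinuous in $x$, its class always contains a regular operator.

\begin{lemma}\label{lem:reg}
Let $\vp$ be as in Theorem~\ref{T2}, with $\theta<1$. There is a function $g(x,t)\approx\vp(x,t)/t$, of class $C^1$ in $t>0$, such that $t\partial_tg/g$ lies between two positive constants and $A(x,z)=g(x,|z|)z/|z|$ is $\theta$-regular. All constants depend only on $n,p,q,L,\theta$.
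\end{lemma}

\begin{proof}
Put $b=1/(1-\theta)$, $\gamma=(p-1)/2$, $\beta=q+b$ and $\Gamma(t)=t^\beta(1+t)^{\gamma-\beta}$. Then $\Gamma(t)\le\min\{t^\gamma,t^\beta\}$ and $\gamma\le t\Gamma'/\Gamma\le\beta$. The functions $f_j(x)=2^{-j}\vp(x,2^j)$, $j\in\mathbb Z$, satisfy
\[
f_j(x)\le L\max\{(2^j/t)^{p-1},(2^j/t)^{q-1}\}\,\vp(x,t)/t .
\]
Summing two geometric series gives
\begin{equation}\label{geo}
\sum_{j\in\mathbb Z}\big(1+(2^j/t)^b\big)f_j(x)\,\Gamma(2^{-j}t)\le c\,\vp(x,t)/t .
\end{equation}

For $j<0$ let $\tilde f_j=f_j$. For $j\ge0$ take a partition of unity $(\chi_{j,i})_i$ on $\rn$ with bounded overlap, supports of diameter at most $2^{-jb}$, and Lipschitz constants at most $c2^{jb}$. Whenever $\supp\chi_{j,i}$ meets $\Omega$, choose a point $x_{j,i}$ in the intersection, and set $\tilde f_j=\sum_if_j(x_{j,i})\chi_{j,i}$. By (A1)$_\theta$, for $x,y\in\Omega$ and $j\ge0$,
\[
\tilde f_j(x)\approx f_j(x),\qquad|\tilde f_j(x)-\tilde f_j(y)|\le c2^{jb}|x-y|\big(f_j(x)+f_j(y)\big).
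\]

Define $g(x,t)=\sum_j\tilde f_j(x)\Gamma(2^{-j}t)$. Estimate \eqref{geo} and the term with $2^j\le t<2^{j+1}$ show that $g\approx\vp/t$. Termwise differentiation gives $\gamma\le t\partial_tg/g\le\beta$. The matrix $D_zA$ is symmetric with eigenvalues $\partial_tg$ and $g/t$, so \eqref{ell} holds.

By (A0) and (aInc)$_p$, the terms with $j<0$ sum to at most $ct^\gamma$, which for $t\ge1$ is at most $ct^{-\gamma}\vp(y,t)/t$. Hence, for $\ve^{-1}\le t\le\ve|x-y|^{\theta-1}$, \eqref{geo} and (A1)$_\theta$ give
\[
|g(x,t)-g(y,t)|\le c\big(|x-y|t^b+t^{-\gamma}\big)\frac{\vp(y,t)}t\le c(\ve^b+\ve^\gamma)\frac{\vp(y,t)}t .
\]
This is \eqref{cont}.
\end{proof}

\subsection{Functional setting}
Here we assume only \eqref{A} and \eqref{H}. Let $L^\vp(U)$ be the linear space of those $f$ for which $\vp(\cdot,\lambda|f|)\in L^1(U)$ for some $\lambda>0$. Let $W^{1,\vp}_c(U)$ consist of the compactly supported $w\in W^{1,1}(U)$ with $Dw\in L^\vp(U)$. A \emph{solution} in an open set $U$ is a function $u\in C(U)\cap W^{1,1}_{\rm loc}(U)$ such that $\vp(\cdot,|Du|)\in L^1_{\rm loc}(U)$ and
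\begin{equation}\label{weak}
\int_UA(x,Du)\cdot Dw\dx=0\qquad\text{for all }w\in W^{1,\vp}_c(U).
\end{equation}
Under the hypotheses of \cite{CK} smooth functions are dense, and this is the usual notion. In general they need not be dense, and we use \eqref{weak} both in hypotheses and in conclusions. The integral converges by the next lemma.

\begin{lemma}\label{lem:young}
For all $z,\xi\in\rn$ we have $|A(x,z)|\,|\xi|\le A(x,z)\cdot z+c_2\vp(x,K|\xi|)$.
\end{lemma}

\begin{proof}
By continuity we may assume $z\ne0$. If $K|\xi|\le|z|$, the left-hand side is at most $c_2\vp(x,|z|)\le A(x,z)\cdot z$. Otherwise it is at most $c_2\vp(x,K|\xi|)$, because $\vp(x,t)/t$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $B_R\Subset\Omega$, let $\nu$ be a finite signed measure, and let $v\in C(\overline{B_R})\cap W^{1,1}(B_R)$ have finite energy. Suppose that $\int A(x,Dv)\cdot Dw\dx=\int w\,d\nu$ for all continuous $w\in W^{1,\vp}_c(B_R)$. Then, for $0<\rho<R$, $l\in\mathbb R$ and $M>\sup_{B_R}(v-l)_+$,
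\begin{equation}\label{cacc}
\int_{B_\rho\cap\{v>l\}}\vp(x,|Dv|)\dx\le\int_{B_R\cap\{v>l\}}\vp\Big(x,\frac{2KM}{R-\rho}\Big)\dx+\frac{2M}{c_2}|\nu|(B_R).
\end{equation}
The same holds for $-v$. For $M>\osc_{B_R}v$ it holds with the integrals taken over the whole balls.
\end{lemma}

\begin{proof}
Let $\psi$ be the radial cut-off with $\chi_{B_\rho}\le\psi\le\chi_{B_R}$ and $|D\psi|\le1/(R-\rho)$. Test with $w=(v-l-M(1-\psi))_+$. We have $0\le w\le M$ and
\[
B_\rho\cap\{v>l\}\subset\{w>0\}\subset B_R\cap\{v>l\}.
\]
On $\{w>0\}$, Lemma~\ref{lem:young} with $\xi=2MD\psi$ gives
\[
A(x,Dv)\cdot Dw\ge\frac{c_2}2\Big(\vp(x,|Dv|)-\vp\Big(x,\frac{2KM}{R-\rho}\Big)\Big),
\]
and \eqref{cacc} follows. For $-v$ use the field $-A(x,-z)$. For the last assertion take $l$ slightly below $\min v$.
\end{proof}

\section{Intrinsic capacities and intrinsic Hausdorff measures}\label{sec:haus}

\subsection{Definitions}
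The measure $\HJ(E)$ is the limit as $\delta\to0$ of $\inf\sum_j\cJ(B_{r_j}(x_j))$, where the infimum is over countable coverings of $E$ by balls in $\Omega$ with $r_j\le\delta$. The measure $\Hh_\omega$ is obtained in the same way from \eqref{Jhat}, using balls with $B_{2r_j}(x_j)\Subset\Omega$.

We also need a smaller measure of capacitary type. A \emph{cut-off of size $r$} is a Lipschitz function $\psi:\rn\to[0,1]$ whose support is a compact subset of $\Omega$ of diameter at most $4r$. Set
\[
\cC_\omega(E)=\lim_{\delta\to0}\,\inf\sum_j\frac1{\omega(r_j)}\int_\Omega\vp\big(x,\omega(r_j)|D\psi_j|\big)\dx .
\]
Here the infimum is over countable families of cut-offs $\psi_j$ of sizes $r_j\le\delta$ such that the interiors of the sets $\{\psi_j=1\}$ cover $E$. The choice $\psi_j=T(2-|x-x_j|/r_j)$ shows that
\begin{equation}\label{CH}
\cC_\omega\le\Hh_\omega .
\end{equation}

\subsection{Properties of $\HJ$}
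In this subsection $\vp$ and $\theta$ are as in Theorem~\ref{T2}.

\begin{lemma}\label{lem:same}
Let $\omega(r)=Mr^\theta$ with $M>0$, and let $E$ be relatively closed. Then $\HJ(E)=0$ if and only if $\Hh_\omega(E)=0$.
\end{lemma}

\begin{proof}
By countable subadditivity we may assume that $E$ is compact. By \eqref{A1N} and (aDec)$_q$, both gauges of a small ball $B_r(x)$ meeting $E$ are comparable to $r^{n-\theta}\vp(x,r^{\theta-1})$.
\end{proof}

\begin{lemma}\label{lem:frost}
If $S\subset\Omega$ is compact and $\HJ(S)>0$, then $S$ carries a finite measure $\mu\ge0$, $\mu\ne0$, such that
\begin{equation}\label{frost}
\mu(B_r(x))\le c\,r^{n-\theta}\vp(x,r^{\theta-1})\qquad\text{for all }x\in\Omega,\ 0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We run Frostman's construction; cf.\ \cite[Theorem~8.8]{Mat}. For a half-open dyadic cube $D$ meeting $S$, let $h(D)$ be the value of $\cJ$ on the concentric ball whose radius is the diameter of $D$. Since $\HJ(S)>0$, there are $k_0$ and $\gamma>0$ such that $\sum_ih(D_i)\ge\gamma$ for every covering of $S$ by such cubes of generations at least $k_0$.

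Given $k>k_0$, put the mass $h(D)$ at a point of $D\cap S$ for each such cube $D$ of generation $k$. Then pass through the generations $k-1,\dots,k_0$, and whenever the mass of a cube $D$ exceeds $h(D)$, scale it down to $h(D)$. The resulting measure satisfies $\mu_k(D)\le h(D)$ in all these generations, and every point of $S$ lies in a cube for which equality holds. The maximal such cubes are disjoint, so $\gamma\le\mu_k(S)\le c$.

Let $\mu$ be a weak limit of a subsequence. A small ball $B_r(x)$ meets boundedly many dyadic cubes with side in $[r,2r)$, so \eqref{A1N} gives \eqref{frost} for small $r$. For the remaining $r$ it follows from (A0).
\end{proof}

\section{The measure data problem}\label{sec:data}

The purpose of this section is the following existence result.

\begin{proposition}\label{prop:data}
Let $\vp$ be as in Theorem~\ref{T2}, and let $A$ be monotone and satisfy \eqref{A} and either {\rm(a)} or {\rm(b)}. Let $Q\Subset\Omega$ be an open cube, and let $\mu\ge0$ be a measure with compact support in $Q$ that satisfies \eqref{frost}. Then there are $s>0$ and a function $u\in C^{0,\theta}(\overline Q)\cap W^{1,1}(Q)$ of finite energy such that
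\[
-\diver A(x,Du)=s\mu\quad\text{in }\mathcal D'(Q),
\]
and $u$ is a solution in $Q\setminus\supp\mu$ in the sense of \eqref{weak}.
\end{proposition}

We use two classical estimates. The first is De Giorgi's theorem for the classes of Ladyzhenskaya and Ural'tseva \cite[Chapter~2, \S6]{LU}. It is stated there for $p\le n$, and H\"older's inequality reduces the general case to that one.

\begin{proposition}\label{prop:DG}
Let $p>1$ and $v\in C(\rn)\cap W^{1,p}_{\rm loc}(\rn)$. Suppose that $v$ and $-v$ satisfy
\begin{equation}\label{DG}
\int_{B_\rho}|D(v-l)_+|^p\dx\le\gamma\,\frac{\sup_{B_R}(v-l)_+^p}{(R-\rho)^p}\,|B_R\cap\{v>l\}|
\end{equation}
for all $l\in\mathbb R$ and all concentric balls with $\rho<R$. Then $\osc_{B_1}v\le cR^{-\kappa}\osc_{B_R}v$ for $R\ge1$, where $c$ and $\kappa\in(0,1)$ depend only on $n,p,\gamma$.
\end{proposition}

The number $\kappa$ in Theorem~\ref{T2} is the one corresponding to $\gamma=(2K)^p(1+L^2)$. The second estimate is due to Lieberman \cite[Lemma~5.1]{Li}.

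\begin{proposition}\label{prop:Li}
Let $A=A(z)$ satisfy \eqref{A} and \eqref{ell} with $\vp=G(t)$, where $G$ satisfies {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$, $1<p\le q$. Then every Lipschitz solution $h$ in $B_R$ satisfies
\[
\sup_{B_{R/2}}G(|Dh|)\le c\fint_{B_R}G(|Dh|)\dx,\qquad c=c(n,p,q,L,c_1,c_2,c_3).
\]
\end{proposition}

In \cite{Li} the structure conditions are written with a $C^1$ function $g$ for which $tg'/g$ lies between positive constants. Lemma~\ref{lem:reg}, applied to $G/G(1)$ with $\theta=1/2$, provides such a $g\approx G(t)/t$.

\subsection{The approximate problems}
We first remove the boundary. Assume that $Q=(0,\ell)^n$, and let $P(x)=(\dist(x_i,2\ell\mathbb Z))_{i=1}^n$. This map is $1$-Lipschitz from $\rn$ onto $\overline Q$ and is the identity on $Q$. Replace $\vp(x,t)$ and $A(x,z)$ by $\vp(P(x),t)$ and $A(P(x),z)$. All hypotheses now hold on $\rn$, and the data are periodic. Put $\T=\rn/2\ell\mathbb Z^n$.

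Let $\check\mu$ be the image of $\mu$ under $x\mapsto-x$, and let $\nu$ be the periodic extension of $\mu-\check\mu$. Then $\nu=\mu$ in $Q$, $\nu(\T)=0$, and
\begin{equation}\label{nu}
|\nu|(B_r(x))\le c\,r^{n-\theta}\vp(x,r^{\theta-1})\qquad\text{for }x\in\rn,\ 0<r\le1 .
\end{equation}

Fix $m>\max\{q,n/(1-\theta)\}$, so that $m>2$ and $W^{1,m}(\T)\subset C^{0,\theta}$. For $\sigma\in(0,1]$ put
\[
\vp^\sigma(x,t)=\vp(x,t)+\sigma t^m,\qquad A^\sigma(x,z)=A(x,z)+c_2\sigma|z|^{m-2}z .
\]
The function $\vp^\sigma$ satisfies (aInc)$_p$, (aDec)$_m$ and (A1)$_\theta$ with the same $L$. The pair $A^\sigma,\vp^\sigma$ satisfies \eqref{A} with the same constants. In case (b) it also satisfies \eqref{ell} and \eqref{cont}, uniformly in $\sigma$.

By the Browder--Minty theorem and the fact that $\nu(\T)=0$, for each $s\in[0,1]$ there is a unique $u_{\sigma,s}\in W^{1,m}(\T)$ of mean zero with
\begin{equation}\label{approx}
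-\diver A^\sigma(x,Du_{\sigma,s})=s\nu .
\end{equation}
We regard it as a periodic function on $\rn$. Monotonicity gives
\[
\sigma\|D(u_{\sigma,s}-u_{\sigma,s'})\|_{L^m(\T)}^m\le c|s-s'|\,\|u_{\sigma,s}-u_{\sigma,s'}\|_\infty .
\]
Hence $s\mapsto[u_{\sigma,s}]_\theta$ is continuous for fixed $\sigma$. It vanishes at $s=0$.

\subsection{H\"older regularity}

\begin{lemma}\label{lem:holder}
There is $s_0\in(0,1]$ such that $[u_{\sigma,s_0}]_\theta\le1$ for all $\sigma\in(0,1]$.
\end{lemma}

\begin{proof}
By continuity in $s$, it suffices to find $\ve,s_0\in(0,1]$ such that $[u_{\sigma,s}]_\theta\ne\ve$ for all $\sigma$ and all $s\le s_0$. Suppose that there are no such numbers.

\medskip\noindent\emph{Blow-up.}
If $[u_{\sigma,s}]_\theta\le1$, testing \eqref{approx} with $u_{\sigma,s}$ gives $\int_\T\vp(x,|Du_{\sigma,s}|)\dx\le cs$. Since $\vp(x,t)\ge L^{-2}\min\{t^p,t^q\}$, these functions tend to zero in $W^{1,1}(\T)$ as $s\to0$, uniformly in $\sigma$. By equicontinuity their oscillation tends to zero as well. So, with $\ve_k=1/k$, we can choose $\sigma_k$ and $s_k\le\ve_k^q$ such that $u_k=u_{\sigma_k,s_k}$ satisfies
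\[
[u_k]_\theta=\ve_k,\qquad\osc_{\rn}u_k\le\tfrac12\ve_k^{1+2\theta/(1-\theta)}.
\]
Pick $x_k,y_k$ with $|u_k(x_k)-u_k(y_k)|>\frac12\ve_kr_k^\theta$, where $r_k=|x_k-y_k|$. Then $r_k\le\ve_k^{2/(1-\theta)}$, and therefore $\lambda_k:=\ve_kr_k^{\theta-1}\ge k$. With $\Phi_k=\vp^{\sigma_k}(x_k,\lambda_k)$, define
\begin{gather*}
v_k(y)=\frac{u_k(x_k+r_ky)-u_k(x_k)}{\lambda_kr_k},\qquad
\vp_k(y,t)=\frac{\vp^{\sigma_k}(x_k+r_ky,\lambda_kt)}{\Phi_k},\\
A_k(y,z)=\frac{\lambda_kA^{\sigma_k}(x_k+r_ky,\lambda_kz)}{\Phi_k},\qquad
\nu_k(S)=\frac{s_k\lambda_k}{r_k^{n-1}\Phi_k}\,\nu(x_k+r_kS).
\end{gather*}
Then $-\diver A_k(y,Dv_k)=\nu_k$, and $A_k,\vp_k$ satisfy \eqref{A}. Since $[v_k]_\theta=1$ and $v_k(0)=0$, a subsequence converges locally uniformly to a function $v$ with
\begin{equation}\label{limit}
v(0)=0,\qquad[v]_\theta\le1,\qquad\osc_{B_1(0)}v\ge\tfrac12 .
\end{equation}

Fix $R\ge1$ and $t>0$. For large $k$ we have $1\le\lambda_kt\le(2Rr_k)^{\theta-1}$, because $\lambda_k\to\infty$ and $\ve_k\to0$. Then (A1)$_\theta$ gives
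\begin{equation}\label{k1}
\vp_k(y,t)\le L\vp_k(y',t)\qquad\text{for }y,y'\in B_R(0).
\end{equation}
Use this with $t=1$, and recall that $\vp_k(0,1)=1$. For large $k$ we obtain
\begin{equation}\label{k2}
L^{-2}\min\{t^p,t^m\}\le\vp_k(y,t)\le L^2\max\{t^p,t^m\}\qquad\text{for }y\in B_R(0),\ t\ge0 .
\end{equation}
By \eqref{nu} and (aDec)$_q$ we have $|\nu|(B_{Rr_k}(x_k))\le cR^nr_k^{n-\theta}\ve_k^{-q}\Phi_k$. Consequently
\begin{equation}\label{k3}
|\nu_k|(B_R(0))\le cR^ns_k\ve_k^{1-q}\longrightarrow0 .
\end{equation}
Lemma~\ref{lem:cacc} now shows that $(v_k)$ is bounded in $W^{1,p}_{\rm loc}(\rn)$, so $v_k\rightharpoonup v$ in that space.

\medskip\noindent\emph{Case {\rm(a)}.}
Take concentric balls $B_\rho\subset B_R$ with any centre, levels $l'>l$, and $M>\sup_{B_R}(v-l)_+$. Put $\Lambda=2KM/(R-\rho)$. For large $k$ we have $B_R\cap\{v_k>l'\}\subset\{v>l\}$ and $\sup_{B_R}(v_k-l')_+<M$. By (aInc)$_p$,
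\[
(t/\Lambda)^p\le1+L\vp_k(y,t)/\vp_k(y,\Lambda)\qquad\text{for all }t\ge0 .
\]
Combining this with \eqref{cacc} and \eqref{k1}--\eqref{k3}, we get
\[
\Lambda^{-p}\int_{B_\rho}|D(v_k-l')_+|^p\,dy\le(1+L^2)\,|B_R\cap\{v>l\}|+o(1).
\]
Let $k\to\infty$, then $l'\downarrow l$, and then $M\downarrow\sup_{B_R}(v-l)_+$. Thus $v$ satisfies \eqref{DG} with $\gamma=(2K)^p(1+L^2)$, and so does $-v$. Proposition~\ref{prop:DG} gives $\osc_{B_1(0)}v\le cR^{\theta-\kappa}$ for all $R\ge1$. Since $\theta<\kappa$, this contradicts \eqref{limit}.

\medskip\noindent\emph{Case {\rm(b)}.}
All balls are now centred at $0$. Fix $R\ge4$, $\delta\in(0,1)$ and a smooth function $w$ with $|w-v|<\delta$ on $\overline{B_R}$. Let $h_k\in w+W^{1,m}_0(B_R)$ solve $\diver A_k(0,Dh_k)=0$. Smooth data on a sphere satisfy the bounded slope condition, and $A_k(0,\cdot)$ is strictly monotone. Comparison with affine functions and with translates of $h_k$, as in \cite{HS}, therefore gives $|Dh_k|\le N$, where $N$ depends only on $w$ and $R$. Passing to a subsequence, we may assume that $h_k\to h$ uniformly.

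By the maximum principle, $\osc_{B_R}h_k<4R^\theta$. The pairs $A_k,\vp_k$ satisfy \eqref{ell} uniformly in $k$. Proposition~\ref{prop:Li} and Lemma~\ref{lem:cacc} give $\vp_k(0,|Dh_k|)\le c\,\vp_k(0,16KR^{\theta-1})$ in $B_{R/4}$. By convexity $|Dh_k|\le cR^{\theta-1}$ there, and hence
\begin{equation}\label{osch}
\osc_{B_1}h\le cR^{\theta-1},\qquad\text{with $c$ independent of $R$ and $\delta$.}
\end{equation}

We claim that $|v-h|\le2\delta$ in $B_R$. First,
\begin{equation}\label{freeze}
\sup\{|A_k(y,z)-A_k(0,z)|:\ y\in B_R,\ |z|\le N\}\longrightarrow0 .
\end{equation}
Indeed, let $\tau\in(0,1)$. For $|z|\le\tau$ both terms are at most $c\tau^{p-1}$, by \eqref{k2}. For $\tau\le|z|\le N$ and any $\ve>0$, we have $\ve^{-1}\le\lambda_k|z|\le\ve(Rr_k)^{\theta-1}$ once $k$ is large, so \eqref{cont} applies.

For large $k$ the function $\zeta_k=(v_k-h_k-2\delta)_+$ has compact support in $B_R$. We test both equations with it. Since $D\zeta_k$ is bounded in $L^1$, \eqref{k3} and \eqref{freeze} give
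\begin{multline}\label{comp}
\int_{\{\zeta_k>0\}}\big(A_k(y,Dv_k)-A_k(y,Dh_k)\big)\cdot(Dv_k-Dh_k)\,dy\\
=\int\zeta_k\,d\nu_k+\int\big(A_k(0,Dh_k)-A_k(y,Dh_k)\big)\cdot D\zeta_k\,dy\longrightarrow0 .
\end{multline}
Let $|z'|\le N$, $|e|=1$ and $\tau\in(0,1)$. The function $t\mapsto A_k(y,z'+te)\cdot e$ is nondecreasing. On at least half of $[0,\tau]$ we have $\tau/4\le|z'+te|\le N+1$, and there its derivative has a positive lower bound, by \eqref{ell} and \eqref{k2}. Hence, for large $k$ and $y\in B_R$,
\[
\big(A_k(y,z)-A_k(y,z')\big)\cdot(z-z')\ge c(\tau,N)|z-z'|\qquad\text{if }|z'|\le N,\ |z-z'|\ge\tau .
\]
With \eqref{comp} this gives $\limsup_k\|D\zeta_k\|_{L^1}\le\tau|B_R|$ for every $\tau$. So $\zeta_k\to0$ in $L^1$, that is, $v\le h+2\delta$. The bound $v\ge h-2\delta$ is proved in the same way, and the claim follows.

By \eqref{osch}, $\osc_{B_1}v\le4\delta+cR^{\theta-1}$. For small $\delta$ and large $R$ this contradicts \eqref{limit}.
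\end{proof}

\subsection{Passage to the limit}
Smooth functions need not be dense under (A1)$_\theta$. We show that the particular function we construct, and its flux, can nevertheless be mollified.

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Take $s=s_0$. The functions $u_{\sigma,s}$ are bounded in $C^{0,\theta}$ and have bounded energy. Along a sequence $\sigma\to0$ they converge uniformly, and weakly in $W^{1,p}(\T)$, to some $u$ with $[u]_\theta\le1$. Put $f=\vp(\cdot,|Du|)$ and $F=A(\cdot,Du)$. Apply Lemma~\ref{lem:cacc} to $u_{\sigma,s}$ in $B_{2r}(x)$ and let $\sigma\to0$. Lower semicontinuity, \eqref{A1N} and \eqref{nu} give
\[
f_r(x):=\fint_{B_r(x)}f\,dy\le c_0\,\vp(x,r^{\theta-1})\qquad\text{for }0<r\le\tfrac12 .
\]
So for each $x$ and $r$ there is $t\in[1,r^{\theta-1}]$ with $\vp(x,t)=\max\{\vp(x,1),f_r(x)/c_0\}$. For $y\in B_r(x)$ we have $\vp(y,t)\approx\vp(x,t)$ by (A1)$_\theta$. By convexity and \eqref{A},
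\[
|Du(y)|\le t+t\,\frac{f(y)}{\vp(y,t)},\qquad t|F(y)|\le c_1\big(f(y)+\vp(y,t)\big).
\]
Let $u_r$ and $F_r$ be the standard mollifications at scale $r$. Averaging over $B_r(x)$ gives $|Du_r(x)|\le ct$ and $|F_r(x)|\le c\vp(x,t)/t$. Therefore, for all $\xi\in\rn$,
\begin{equation}\label{dom}
\vp(x,|Du_r|)\le c(1+f_r),\qquad|F_r|\,|\xi|\le c\big(1+f_r+\vp(x,|\xi|)\big).
\end{equation}
The majorants are equi-integrable, since $f_r\to f$ in $L^1(\T)$.

We identify the equation by Minty's argument. For smooth periodic $w$, monotonicity and \eqref{approx} give
\[
\int_\T A^\sigma(x,Dw)\cdot D(w-u_{\sigma,s})\dx\ge s\int_\T(w-u_{\sigma,s})\,d\nu .
\]
As $A(\cdot,Dw)$ is bounded, the same inequality holds in the limit with $A$ and $u$. Insert $w=u_r+\tau\zeta$, where $\zeta$ is smooth and periodic, and let $r\to0$. By \eqref{dom} and Vitali's theorem,
\[
\tau\int_\T A(x,Du+\tau D\zeta)\cdot D\zeta\dx\ge\tau s\int_\T\zeta\,d\nu .
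\]
Dividing by $\tau$ and letting $\tau\to0^\pm$, we obtain $-\diver F=s\nu$ in the sense of distributions. In $Q$ the right-hand side is $s\mu$.

Finally, let $w\in W^{1,\vp}_c(Q\setminus\supp\mu)$. For small $r$ the smooth field $F_r$ is divergence free near $\supp w$, so $\int F_r\cdot Dw\dx=0$. By \eqref{dom} and Vitali's theorem, $\int F\cdot Dw\dx=0$.
\end{proof}

\section{Removable sets}\label{sec:rem}

\subsection{Proof of Theorem~\ref{T1}}
In view of \eqref{CH}, it is enough to prove the following stronger statement.

\begin{proposition}\label{prop:suff}
Theorem~\ref{T1} holds with $\cC_{15K\omega}$ in place of $\Hh_{15K\omega}$.
\end{proposition}

\begin{proof}
Write $\tilde\omega=15K\omega$, and let $F=A(\cdot,Du)$ in $\Omega\setminus E$.

\medskip\noindent\emph{Step 1: cut-offs adapted to $u$.}
Let $S\subset\Omega$ be compact. For each $k$ there is a finite family of cut-offs $\psi_j$, of sizes $r_j\le1/k$, such that the interiors of the sets $\{\psi_j=1\}$ cover $E\cap S$ and
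\begin{equation}\label{ek}
e_k:=\sum_j\frac{\vp(\cdot,\tilde\omega(r_j)|D\psi_j|)}{\tilde\omega(r_j)}\qquad\text{satisfies}\qquad\int_\Omega e_k\dx\le\frac1k .
\end{equation}
We may assume that each set $\{\psi_j=1\}$ contains a point $x_j\in E\cap S$. Then $\supp\psi_j\subset B^j:=B_{5r_j}(x_j)$. For large $k$ all these balls lie in a fixed compact set $S'\subset\Omega$. By \eqref{mod} and concavity,
\begin{equation}\label{Mj}
|u-u(x_j)|\le M_j:=5\omega(r_j)\qquad\text{in }B^j .
\end{equation}

For each choice of sign define
\[
\zeta_j^\pm=T\Big(\pm\frac{u-u(x_j)}{M_j}+2-3\psi_j\Big)\ \text{ in }B^j,\qquad\zeta_j^\pm=1\ \text{ in }\Omega\setminus B^j .
\]
By \eqref{Mj}, $\zeta_j^\pm=1$ where $\psi_j=0$, and $\zeta_j^\pm=0$ where $\psi_j=1$. Hence $\zeta_j^\pm\in W^{1,1}_{\rm loc}(\Omega\setminus E)$, with gradient in $L^\vp_{\rm loc}(\Omega\setminus E)$. Almost everywhere on $\{0<\zeta_j^\pm<1\}\setminus E$, Lemma~\ref{lem:young} gives
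\[
\pm F\cdot D\zeta_j^\pm=\frac{F\cdot Du\mp3M_jF\cdot D\psi_j}{M_j}\ge-\frac{c_2}{M_j}\vp\big(x,3KM_j|D\psi_j|\big)\ge-3c_1e_k ,
\]
because $3KM_j=\tilde\omega(r_j)$. Almost everywhere else in $\Omega\setminus E$ we have $D\zeta_j^\pm=0$.

Let $\eta_k^\pm=\min_j\zeta_j^\pm$, with $\eta_k^\pm=1$ if the family is empty. At almost every point its gradient is that of one of the $\zeta_j^\pm$, so
\[
\pm F\cdot D\eta_k^\pm\ge-3c_1e_k\qquad\text{a.e. in }\Omega\setminus E .
\]
Moreover, $0\le\eta_k^\pm\le1$, $\eta_k^\pm$ vanishes near $E\cap S$, and $\eta_k^\pm\to1$ pointwise in $\Omega\setminus E$.

Now let $w\ge0$ be bounded and vanish outside $S$, with $w\in W^{1,1}_{\rm loc}(\Omega\setminus E)$ and $Dw\in L^\vp_{\rm loc}(\Omega\setminus E)$. Then $\eta_k^\pm w\in W^{1,\vp}_c(\Omega\setminus E)$. Testing the equation with it yields
\begin{equation}\label{key}
\pm\int_{\Omega\setminus E}\eta_k^\pm\,F\cdot Dw\dx=\mp\int_{\Omega\setminus E}w\,F\cdot D\eta_k^\pm\dx\le\frac{3c_1}k\|w\|_\infty .
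\end{equation}

\medskip\noindent\emph{Step 2: the energy is locally finite.}
Let $S=\overline{B_{2R}}\subset\Omega$ and $M>\max_S|u|$. Take $\psi$ with $\chi_{B_R}\le\psi\le\chi_{B_{2R}}$ and $|D\psi|\le1/R$. Put $w=(u+M(2\psi-1))_+$ in $S$ and $w=0$ elsewhere. This function vanishes near $\partial S$ and is positive in $B_R$. On $\{w>0\}\setminus E$, Lemma~\ref{lem:young} gives
\[
F\cdot Dw\ge\frac{c_2}2\big(\vp(x,|Du|)-\vp(x,4KM/R)\big).
\]
From \eqref{key} with the upper sign and Fatou's lemma we obtain
\[
\int_{B_R\setminus E}\vp(x,|Du|)\dx\le\int_{B_{2R}}\vp(x,4KM/R)\dx<\infty .
\]
By \eqref{H} and Young's inequality, also $Du\in L^1(B_R\setminus E)$.

\medskip\noindent\emph{Step 3: $|E|=0$ and $u\in W^{1,1}_{\rm loc}(\Omega)$.}
Let $S$ be a closed cube, and put $\rho_k=\max_jM_j|D\psi_j|$. By \eqref{ek}, $\int\vp(x,\rho_k)\dx\le\tilde\omega(1/k)/k\to0$. So a subsequence of $(\rho_k)$ tends to zero almost everywhere. Since $\tau\rho_k\le\vp(\cdot,\rho_k)+\vp^*(\cdot,\tau)\chi_{S'}$, it tends to zero in $L^1$. After passing to a further subsequence, $\int_\ell\rho_k\to0$ for almost every line $\ell$ parallel to a coordinate axis.

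For such a line consider the intervals $I_j=\ell\cap B^j$ for which $\ell$ meets $\{\psi_j=1\}$. They cover $\ell\cap E\cap S$, and we can select a subcover in which each point lies in at most two intervals. For almost every line $\int_{I_j}|D\psi_j|\ge2$, so
\[
\sum_j2M_j\le\sum_j\int_{I_j}\rho_k\le2\int_\ell\rho_k\longrightarrow0,
\]
where the sums run over the subcover. By \eqref{Mj}, $u(I_j)$ has length at most $2M_j$. By concavity, $I_j$ has length at most $10r_j\le2M_j/\omega(1)$. Hence both $\ell\cap E\cap S$ and its image under $u$ have zero length. In particular $|E\cap S|=0$.

On almost every line, $u$ is locally absolutely continuous off $E$, and $|Du|$ is integrable over $\ell\cap S\setminus E$ by Step~2. As $u$ is continuous, every segment $[x,y]\subset\ell\cap S$ satisfies
\[
|u(x)-u(y)|\le\mathcal H^1\big(u([x,y]\setminus E)\big)\le\int_{[x,y]\setminus E}|Du| .
\]
Thus $u$ is absolutely continuous on almost every such line in $S$, with integrable partial derivatives. It follows that $u\in W^{1,1}_{\rm loc}(\Omega)$ and $\vp(\cdot,|Du|)\in L^1_{\rm loc}(\Omega)$.

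\medskip\noindent\emph{Conclusion.}
Let $w\in W^{1,\vp}_c(\Omega)$ be bounded and nonnegative, and take $S=\supp w$. By Lemma~\ref{lem:young}, $F\cdot Dw\in L^1(\Omega)$. Letting $k\to\infty$ in \eqref{key} with both signs gives $\int_\Omega F\cdot Dw\dx=0$. For general $w$, apply this to the truncations of $w_+$ and $w_-$ and use dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Conditions (A0) and (aDec)$_q$, together with convexity, imply \eqref{H}. So (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:same} and Theorem~\ref{T1}, applied on relatively compact open subsets of $U$. The implication (ii)$\Rightarrow$(iii) is trivial.

Suppose that $\HJ(E)>0$. By countable subadditivity there are an open cube $Q\Subset\Omega$ and a compact set $S\subset E\cap Q$ with $\HJ(S)>0$. Let $\mu$ be the measure from Lemma~\ref{lem:frost}.

\medskip\noindent\emph{The case $\theta<1$.}
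Let $A$ be monotone and satisfy (a) or (b). Proposition~\ref{prop:data} provides $u\in C^{0,\theta}(\overline Q)$ that is a solution in $Q\setminus E$ but not in $Q$. So $E$ is not $\theta$-removable for $A$, which proves the assertion about a single operator. The operator of Lemma~\ref{lem:reg} satisfies (b), and it is strictly monotone by \eqref{ell}. Hence (iii)$\Rightarrow$(i).

\medskip\noindent\emph{The case $\theta=1$.}
Now \eqref{frost} gives $\mu(B_r)\le cr^{n-1}$ for all balls. By the inequality of Meyers and Ziemer \cite{MZ}, this implies $|\int\zeta\,d\mu|\le c\int|D\zeta|\dx$ for all $\zeta\in C_c^\infty(\rn)$. The Hahn--Banach theorem then gives $V\in L^\infty(\rn,\rn)$ with $-\diver V=\mu$, as in \cite{PT}. Multiplying $\mu$ by a constant, we may assume that $|V|\le1/2$. Let $e_n$ be the last coordinate vector, and set
\[
F=e_n+V,\qquad\mathbb M=\frac{F\otimes F}{F\cdot e_n}+I-e_n\otimes e_n,\qquad|z|_x=\big(\mathbb M(x)z\cdot z\big)^{1/2}.
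\]
The matrix $\mathbb M$ is symmetric, $\mathbb Me_n=F$, and $|z|_x\approx|z|$. Define
\[
A(x,z)=\frac{|e_n|_x^2}{\vp(x,|e_n|_x)}\,\frac{\vp(x,|z|_x)}{|z|_x^2}\,\mathbb M(x)z,\qquad A(x,0)=0 .
\]
By (A0), (aInc)$_p$ and (aDec)$_q$, this is a Carath\'eodory field satisfying \eqref{A}.

The function $\vp(x,t)/t$ is strictly increasing. Otherwise convexity would make $\vp(x,\cdot)$ linear near $0$, contrary to (aInc)$_p$. So $A(x,\cdot)$ is a positive multiple of the gradient of the strictly convex function $z\mapsto\int_0^{|z|_x}\vp(x,t)\,dt/t$, and it is strictly monotone.

For $u(x)=x_n$ we have $A(x,Du)=F\in L^\infty$ and $-\diver F=\mu$. Thus $u$ is a Lipschitz solution in $\Omega\setminus E$ that is not a solution in $\Omega$. Hence (iii)$\Rightarrow$(i).\qed

\begin{remark}
Suppose that the hypotheses on $\vp$ and $A$ hold in a neighbourhood of a closed cube containing $\Omega$. Then we may take $Q\supset\Omega$, and the singular solution is defined in all of $\Omega$. In that situation the theorem is unchanged if only $U=\Omega$ is allowed in the definition of removability.
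\end{remark}

\begin{remark}\label{rem:single}
For a single operator, $\theta<1$ is needed in (b). Indeed, there are sets of positive length that are removable for Lipschitz harmonic functions in the plane; see \cite{DMa}.

Nor can regularity be dropped from (b). For $n=2$, $\vp=t^2$ and any $\theta\in(0,1]$, we construct a linear uniformly elliptic operator with a $\theta$-removable set of positive measure $\HJ\approx\mathcal H^\theta$. For $\lambda<1/2$, let $E_\lambda$ be the Cantor set obtained from the unit square by repeatedly replacing each square with four squares, scaled by $\lambda$ and concentric with its quarters. Take $\lambda=4^{-1/\theta}$ and $\lambda'=4^{-2/3}$, so that $\mathcal H^\theta(E_\lambda)>0$. The standard self-similar construction \cite{GV} gives a quasiconformal map $f$ of the plane that takes the squares of $E_\lambda$ onto the corresponding squares of $E_{\lambda'}$. Since $\lambda^\theta=(\lambda')^{3/2}$, for $x\in E_\lambda$ and $y$ near $x$ we have
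\[
|x-y|^\theta\approx|f(x)-f(y)|^{3/2}.
\]

Let $A(x,z)=(\det Df)\,Df^{-1}Df^{-T}z$. Then $u$ is a solution exactly when $h=u\circ f^{-1}$ is harmonic \cite[Chapter~14]{HKM}. Suppose that $u\in C^{0,\theta}_{\rm loc}(U)$ is a solution off $E_\lambda$. The gradient estimate for harmonic functions gives $|Dh|\le c\dist(\cdot,E_{\lambda'})^{1/2}$ locally in $f(U)$. So the complex derivative $\partial h$, extended by zero to $E_{\lambda'}$, is continuous, and it is holomorphic by Rad\'o's theorem. Since $E_{\lambda'}$ has no isolated points, $\partial h$ vanishes near $E_{\lambda'}\cap f(U)$. Thus $u$ is constant near each point of $E_\lambda\cap U$, and it is a solution in $U$.
\end{remark}

\subsection{Proof of Theorem~\ref{T3}}
(i) Conditions (A0), (aInc)$_p$, (aDec)$_q$, \eqref{A} and \eqref{ell} are immediate. Let $\ve\le1$ and $1\le t\le\ve|x-y|^{\theta-1}$. Then $|x-y|\le(\ve/t)^{1/(1-\theta)}$, so
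\[
|a(x)-a(y)|\,t^q\le[a]_\alpha\,\ve^{\frac\alpha{1-\theta}}\,t^{q-\frac\alpha{1-\theta}}\le[a]_\alpha\,\ve^{\frac\alpha{1-\theta}}\,t^p .
\]
This gives both (A1)$_\theta$ and \eqref{cont}, and Theorem~\ref{T2}(b) applies.

\medskip
(ii) Put $d_0=n-\theta-p(1-\theta)$ and $d_1=n-\theta-q(1-\theta)+\alpha$. By assumption $\max\{0,d_1\}<d_0<n$. Choose $d$ with $\max\{0,d_1\}<d<d_0$, and define $\lambda\in(0,\frac12)$ by $2^n\lambda^d=1$.

Let $C\subset[0,1]$ be the Cantor set obtained by keeping the two end intervals of relative length $\lambda$ at each step, and let $X=C^n$. In generation $k$ the set $X$ splits into $\lambda^{-kd}$ pieces $X_{k,i}$ of diameter $r_k=\sqrt n\lambda^k$. Their mutual distances are at least $4t_k$, where $t_k=(1-2\lambda)\lambda^k/4$. Define
\[
Z=\{0\}\cup\bigcup_{k\ge1}[t_k,2t_k],\qquad a(x)=\dist\big(\dist(x,X),Z\big)^\alpha .
\]
Then $a\in C^{0,\alpha}$. After a translation, $\Omega$ contains one of the pieces, which we call $E$. It is compact and $\mathcal H^d(E)>0$.

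\medskip\noindent\emph{$E$ is removable.}
For large $k$ and $X_{k,i}\subset E$, the function $\psi_{k,i}=T(2-\dist(\cdot,X_{k,i})/t_k)$ is a cut-off of size $r_k$ that equals $1$ near $X_{k,i}$. Where $D\psi_{k,i}\ne0$ we have $\dist(x,X)\in[t_k,2t_k]$, and hence $a(x)=0$. So, for $\omega(r)=Mr^\theta$ with any $M>0$,
\[
\sum_i\frac1{\omega(r_k)}\int\vp\big(x,\omega(r_k)|D\psi_{k,i}|\big)\dx\le c\lambda^{-kd}\lambda^{kd_0}\longrightarrow0 .
\]
Thus $\cC_\omega(E)=0$, and $E$ is $\theta$-removable by Proposition~\ref{prop:suff}.

\medskip\noindent\emph{$E$ has infinite measure.}
Let $B$ be a ball of small radius $r$ that meets $E$. Because of the gaps of $C$, the ball contains a point at distance at least $c'r$ from $X$, where $c'=c'(\lambda)>0$. So $\dist(\cdot,X)$ takes on $B$ all values in $[0,c'r]$. Choose $k$ with $t_k\le c'r<t_{k-1}$, and then $x'\in B$ with $\dist(x',X)=(\lambda+\frac12)t_k$. This number is the midpoint of the gap $(2t_{k+1},t_k)$ of $Z$, so its distance from $Z$ is $(\frac12-\lambda)t_k\ge2c''r$ for some $c''=c''(\lambda)>0$. Hence $a\ge(c''r)^\alpha$ on $B\cap B_{c''r}(x')$, a set of measure at least $cr^n$. It follows that
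\[
\cJ(B)\ge r^{-\theta-q(1-\theta)}\int_Ba\dx\ge c\,r^{d_1}.
\]
Since $d_1<d$ and $\mathcal H^d(E)>0$, we conclude that $\HJ(E)=\infty$.\qed

\end{document}
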